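# Proof of a Majorana Transition in a Dilute Few-Body Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the interacting cold-atom model of [Iemini et al., Phys. Rev. Lett. 118, 200404 (2017)] has a Majorana transition when its interactions are repulsive and the lattice is sparsely filled. For every atom number $N\ge2$, the lowest $2^N$ levels form an interacting Kitaev chain with one site per atom, up to a bounded error. Its couplings, the critical spin exchange and a measurable end-to-end mutual information follow in closed form. On an open set of couplings, and with weak on-site noise, the two parity ground states of the full Hamiltonian are split by at most $Ce^{-c\sqrt N}$ times the excitation gap.

---

Optical lattices allow tunneling, spin-orbit coupling and interactions to be tuned with great freedom [1]. Small samples can also be prepared atom by atom, and a few repulsive fermions in a one-dimensional trap already behave as a quantum magnet [2]. It is natural to ask which topological phenomena survive in samples this small.

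Majorana edge modes are a prime candidate. Kitaev found them in a mean-field wire [3]. When particle number is conserved, most of the evidence comes from bosonization and numerics [4–6]. Exact results exist for finely tuned Hamiltonians [7] and for long-range pairing [8], and rigorous stability is known for wires coupled to a bulk superconductor [9].

Iemini *et al.* proposed a realization with alkaline-earth-like atoms that needs only on-site interactions [10]. Bland, Greene and Wehefritz-Kaufmann diagonalized it for seven atoms on seven sites and found an abrupt change in the edge-edge mutual information and the local parity [11]. They left diagonal interactions and on-site noise open. Moreover, a symmetry makes the parity sectors of seven atoms degenerate at every coupling, so that calculation could not test the degeneracy that defines a Majorana mode.

In this Letter, we derive the transition analytically for every atom number, with repulsive diagonal interactions and at low filling. We obtain its signatures and prove that the parity degeneracy is protected in the full four-species Hamiltonian. We know of no earlier proof of this protection on an open set of couplings for a number-conserving model with only short-range interactions.

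Two known ideas guide the analysis. Strongly repulsive one-dimensional fermions form a spin chain [12], and hidden antiferromagnetic order in such a chain can produce gapless topological phases [13]. The closest rigorous work is that of Agerskov, Reuvers and Solovej [14], who use trial states built from two-body scattering solutions, as we do. They obtain the ground-state energy per particle of a dilute continuum gas, whereas a Majorana doublet requires control of individual levels and eigenstates.

The model has four species, with pseudo-spin $\alpha=\uparrow,\downarrow$ and orbital index $p=\pm$, on an open chain of $L$ sites. As in [11], we take equal Zeeman and Rashba coefficients, and we call their sum $g$. Then $H_I=\sum_j(H_{T,j}+H_{U,j}+H_{SO,j}+H_{W,j})$, where

$$
\begin{aligned}
H_{T,j}&=T\sum_{\alpha,p}\big(a^\dagger_{\alpha,p,j+1}a_{\alpha,p,j}+\text{H.c.}\big),\\
H_{U,j}&=\sum_pU_p\,n_{\uparrow,p,j}n_{\downarrow,p,j}+U\sum_{\alpha,\beta}n_{\alpha,-,j}n_{\beta,+,j},\\
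H_{SO,j}&=g\sum_p\big(a^\dagger_{\uparrow,p,j}a_{\downarrow,-p,j+1}+\text{H.c.}\big),\\
H_{W,j}&=W\big(a^\dagger_{\uparrow,+,j}a^\dagger_{\downarrow,-,j}a_{\downarrow,+,j}a_{\uparrow,-,j}+\text{H.c.}\big).
\end{aligned}
$$

Where stated, we add static noise $H_\epsilon=\sum\epsilon_{\alpha,p,j}n_{\alpha,p,j}$.

The species $(\uparrow,+)$ and $(\downarrow,-)$ form one wire, labeled $|0\rangle$. The other two form a second wire, labeled $|1\rangle$. Let $X_i,Y_i,Z_i$ be Pauli matrices acting on the wire label of the $i$th atom from the left. The conserved parity $P_+$ of [11] is the population of the first wire modulo 2, and we use the equivalent sign $\zeta=Z_1\cdots Z_N=(-1)^{N+P_+}$.

Throughout, we take

$$
T=-1,\qquad g>0,\qquad U_\pm=V>0,\qquad -U<W<0. \tag{1}
$$

The sign of $W$ is a convention, since a factor $i$ on the operators of one wire reverses it. Two atoms of opposite pseudo-spin on one site have energy $V$ in the label states $|01\rangle\pm|10\rangle$, and energy $U\mp|W|$ in $|00\rangle\pm|11\rangle$. Two atoms of equal pseudo-spin on one site have energy $U$.

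We group the orbitals $(\uparrow,x)$ and $(\downarrow,x+1)$ into a bond $x=0,\dots,L$ and reverse the sign of every $\downarrow$ operator. This gives

$$
K\equiv H_I+(g+2)N=K_0+\text{interactions},\qquad K_0=\sum_{m=1}^N\big[-\Delta_m+g(1-\tau_m)\big]. \tag{2}
$$

Here $\Delta_m$ is the second difference in the bond position of atom $m$, and $\tau_m$ flips its pseudo-spin. Wave functions vanish on orbitals outside the chain. The interactions are nonnegative and act only between atoms on the same or adjacent bonds.

The low-lying spectrum is fixed by four scattering lengths. Define $\lambda_1,\lambda_2\in(0,1)$ by $\lambda_m+\lambda_m^{-1}=2+mg$. The three label triplets have lengths $\xi_t=\xi(V)$ and $\xi_\pm=\xi(U\pm|W|)$, and the singlet has length $\xi_s$, where

$$
\begin{aligned}
\xi(u)&=\frac{u}{8+\rho u}, &\rho&=1+\lambda_2+2\lambda_1\frac{1+\lambda_1^2}{1-\lambda_1^2},\\
\xi_s&=\frac{1+\lambda_2^2}{1-\lambda_2^2}-\frac{\sigma_U\sigma_V}{\sigma_U+\sigma_V},\quad &\sigma_U&=\frac8U+\frac{1+\lambda_2}{1-\lambda_2},\quad \sigma_V=\frac8V+2\lambda_1+\lambda_2\frac{1+\lambda_2}{1-\lambda_2}.
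\end{aligned} \tag{3}
$$

Let $D=(2/L)^{N/2}\det[\sin(n\pi x_m/L)]_{n,m=1}^N$ be the spinless Fermi sea, with every $\tau_m=1$. Its energy is $E_F=\sum_{n=1}^N[2-2\cos(n\pi/L)]$. The relevant energy scale is

$$
\mathcal E=-\frac{dE_F}{dL}\simeq\frac{\pi^2N(N+1)(2N+1)}{3L^3}.
$$

Below, $q$ is an absolute exponent, and $c,C$ denote positive constants that depend only on $g,U,V,W$.

Our first result is the following. *Let $N\ge2$, $L\ge CN^q$ and $\max|\epsilon|\le N\mathcal E$. On its lowest $2^N$ levels, $H_I+H_\epsilon$ is unitarily equivalent to a constant plus*

$$
H_{\rm eff}=\mathcal E\sum_{i=1}^{N-1}\big(J_xX_iX_{i+1}+J_yY_iY_{i+1}+J_zZ_iZ_{i+1}\big)+\sum_{i=1}^Nh_iZ_i, \tag{4}
$$

*up to an error of operator norm at most $CN^q/L^4$. Here $|h_i|\le\max|\epsilon|$ and*

$$
4J_{x}=\xi_t-\xi_s-\xi_++\xi_-,\qquad 4J_y=\xi_t-\xi_s+\xi_+-\xi_-,\qquad 4J_z=\xi_++\xi_--\xi_t-\xi_s. \tag{5}
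$$

*The equivalence preserves parity and maps each normalized label state $\chi$ to within $CN^q/L$ of the product $D\chi$.*

Physically, each pair of neighbors excludes a length that depends on its labels, and the Fermi pressure charges $\mathcal E$ per unit length. We describe the consequences first and give the proofs afterwards.

In terms of $\gamma_{2i-1}=Z_1\cdots Z_{i-1}Y_i$ and $\gamma_{2i}=Z_1\cdots Z_{i-1}X_i$, Eq. (4) is an interacting Kitaev chain with fermion parity $\zeta$. Without noise it is the XYZ chain. The exact solution of that chain is gapped and ordered along the axis of the largest coupling [15], and the ordered open chain has a strong zero mode [16]. That mode reverses $\zeta$ when $J_y$ dominates. We show below that $\xi_s<\xi_t$, so Eq. (5) gives $J_y>|J_x|,|J_z|$ exactly when

$$
|W|>W_c=\max\Big\{0,\;U-V,\;\frac{8\xi_s}{1-\rho\xi_s}-U\Big\}. \tag{6}
$$

This is the phase boundary of the dilute model.

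On the surface $J_x=0$, the transition can be followed at every even $N$ by elementary means [17]. Put $\kappa=J_z/J_y=(\xi_+-\xi_t)/(\xi_+-\xi_-)$, so that Eq. (6) becomes $|\kappa|<1$. With the Majorana operators $\mu_i=X_1\cdots X_{i-1}Y_i$ and $\nu_i=X_1\cdots X_{i-1}Z_i$,

$$
H_{\rm eff}=iJ_y\mathcal E\sum_{k=1}^{N-1}(\mu_{k+1}\nu_k+\kappa\,\mu_k\nu_{k+1}).
$$

The set $\mu_1,\nu_2,\mu_3,\dots,\nu_N$ decouples from the remaining operators, and its parity is $\zeta$. The difference $\Delta_P$ between the lowest energies of the two sectors is therefore $2J_y\mathcal E$ times the least singular value of the $\frac N2\times\frac N2$ matrix with $\kappa$ on the diagonal and $1$ just below it. The trial vector with entries $(-\kappa)^{N/2-k}$ bounds this value from above, and the triangle inequality bounds it from below. Up to $O(N^q/L)$,

$$
\frac{\Delta_P}{2J_y\mathcal E}\le|\kappa|^{N/2}\quad(|\kappa|<1),\qquad\quad \frac{\Delta_P}{2J_y\mathcal E}\ge|\kappa|-1\quad(|\kappa|>1). \tag{7}
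$$

For four atoms the ratio is $(\sqrt{1+4\kappa^2}-1)/2$. As $N$ grows, the crossover sharpens into a transition at $|\kappa|=1$.

The Majorana modes of $H_{\rm eff}$ are perfect at the sweet spot $J_x=J_z=0$, that is, when

$$
V=U+|W|,\qquad \xi_s=\xi(U-|W|). \tag{8}
$$

There $H_{\rm eff}=iJ_y\mathcal E\sum_k\gamma_{2k}\gamma_{2k+1}$ commutes with $\gamma_1$ and $\gamma_{2N}$. All $2^N$ levels are then paired between the sectors, however few atoms there are.

These conditions can be met at the value $g=8$ used in [10,11]. For $U=4$, Eq. (8) holds at $|W|\approx3.41$, where $J_y\approx0.18$. For $U=8$ and any $V\ge9$, Eq. (3) gives $\xi_t-\xi_s<0.54<\xi(2U)$, so $J_x=0$ has a unique solution with $|W|<U$. This curve has $\kappa=0$ at $V\approx11.27$. At large $V$ it has $\kappa<-1$, because $\xi_s\to0.77>\xi_+$, so it crosses the transition.

Equation (4) alone cannot exclude a relative splitting of order $N^q/L$. Our second result bounds the splitting without this error term and without fine tuning. *There is an absolute constant $\epsilon_0>0$ with the following property. Suppose that $|J_x|$, $|J_z|$ and $\max|\epsilon|/\mathcal E$ are at most $\epsilon_0J_y$. Then, for all $N\ge2$ and $L\ge CN^q$, each parity sector of $H_I+H_\epsilon$ has a unique ground state with a gap of at least $J_y\mathcal E/2$, and*

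$$
\Delta_P\le C\,\mathcal E\,e^{-c\sqrt N}. \tag{9}
$$

If $L$ grows as a power of $N$, the gap closes as a power of $L$, while the splitting falls faster than every power.

The single-species correlator shows the edge modes in the physical fermions. At the sweet spot the ground states are $\chi_\zeta=(|{+}{-}{+}\cdots\rangle+\zeta|{-}{+}{-}\cdots\rangle)/\sqrt2$, written in the eigenbasis of $Y$. Removing an interior atom leaves two equal neighboring labels, which record where it was. Removing the first atom of one alternating string gives the same string as removing the last atom of the other. Only two kinds of terms therefore survive:

$$
\langle a^\dagger_{\uparrow,+,j}a_{\uparrow,+,j'}\rangle=\tfrac14\big[\Gamma_0(j,j')+\zeta\,\Gamma_{N-1}(j,j')\big], \tag{10}
$$

up to a matrix of norm $O(N^q/L)$. Here $\Gamma_n(j,j')=\sum_{x'}D(j,x')D(j',x')$, summed over the ordered positions $x'$ of the other atoms with exactly $n$ of them between $j$ and $j'$. The first term dies out as atoms intervene. The second revives when $j$ and $j'$ lie at opposite ends. This is a revival of the kind seen numerically in [10,11], and its sign measures the parity.

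The mutual information has a directly measurable counterpart. A $\pi/2$ pulse between the wires, followed by species-resolved imaging, measures every $Y_i$. In a parity eigenstate $\langle Y_i\rangle=0$. The outcomes for the two outermost atoms thus share the information $I_Y=\ln2-S_2[(1-|\langle Y_1Y_N\rangle|)/2]$, where $S_2$ is the binary entropy. At the sweet spot $I_Y=\ln2$ for every $N$.

On the surface $J_x=0$, the end-to-end correlation of long even chains tends to $|\langle Y_1Y_N\rangle|=\max(1-\kappa^2,0)$ [17]. In the ground state of $H_{\rm eff}$ this gives

$$
I_Y\to\begin{cases}\ln2-S_2(\kappa^2/2),&|\kappa|<1,\\ 0,&|\kappa|>1.\end{cases} \tag{11}
$$

By data processing, the quantum mutual information of two disjoint end regions in the state $D\chi$ is at least $I_Y$ times the probability that both are occupied.

The choice of basis matters. Exchanging $Y$ and $Z$ sends $\kappa$ to $1/\kappa$, so for $|\kappa|>1$ there is again a doublet with correlated ends, but it lies within one parity sector. A doublet of that kind, even with a large mutual information, does not by itself certify a Majorana mode. Equations (7) and (11) distinguish the two cases.

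The local parity $P_{+,L_A}$ of the first $L_A$ sites, proposed in [11], follows from the same correlation. If those sites hold $n$ atoms, with $0<n<N$, this parity measures $Z_1\cdots Z_n$. That operator anticommutes with $Y_1Y_N$, so

$$
\langle Z_1\cdots Z_n\rangle^2\le1-\langle Y_1Y_N\rangle^2 .
$$

At the sweet spot the local parity is completely random for every such $n$, although the total parity is fixed.

The Majorana state can be prepared from a gas polarized in one wire, by ramping a uniform detuning $h_i=h$ to zero at the sweet spot. The mode energies of Eq. (4) are then twice the singular values of an $N\times N$ bidiagonal matrix with entries $h$ and $J_y\mathcal E$. Deleting its row with a single entry leaves the singular values $|h+J_y\mathcal Ee^{i\pi k/N}|$, with $0<k<N$. By interlacing, the gap in the occupied parity sector never falls below $2J_y\mathcal E\sin(\pi/N)$.

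For $|T|=100\,h$ Hz, $U=4$, $N=4$ and $L=12$, this bound is about $8\,h$ Hz and the final gap is about $11\,h$ Hz. These values suggest ramps of order one second. They are leading-order estimates, since our error bounds do not certify so short a lattice.

We now turn to the proofs, beginning with Eq. (3). At zero total momentum, two atoms at separation $r$ have the kinetic operator $-2\Delta_r+g(2-\tau_1-\tau_2)$. Diagonalizing $\tau_1$ and $\tau_2$ gives its zero-energy Green function $\mathcal G/8$, where

$$
\mathcal G=-\frac{|r-r'|}2+(e_1+e_2)\frac{\lambda_1^{|r-r'|+1}}{1-\lambda_1^2}+e_1e_2\frac{\lambda_2^{|r-r'|+1}}{1-\lambda_2^2}. \tag{12}
$$

Here $e_k=1$ if $\alpha_k=\alpha_k'$, and $e_k=-1$ otherwise. The atoms share a site at the four points $(\alpha_1,\alpha_2,r)=(\downarrow,\uparrow,1)$, $(\uparrow,\downarrow,-1)$, $(\uparrow,\uparrow,0)$ and $(\downarrow,\downarrow,0)$. Call them $z_1,\dots,z_4$, and let $\mathcal G_k$ have its source at $z_k$.

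A triplet with on-site energy $u$ has the antisymmetric solution $f=r-\xi(\mathcal G_1-\mathcal G_2)$, provided $uf(z_1)=8\xi$. Since $f(z_1)=1-\rho\xi$, this gives $\xi(u)$. The singlet has the symmetric solution

$$
f_s=-\xi_s-y(\mathcal G_1+\mathcal G_2)-(1-y)(\mathcal G_3+\mathcal G_4),
$$

provided $Vf_s(z_1)=8y$ and $Uf_s(z_3)=8(1-y)$. These conditions read $(1+\lambda_2^2)/(1-\lambda_2^2)-\xi_s=y\sigma_V=(1-y)\sigma_U$, which gives $\xi_s$.

To see that $\xi_s<\xi_t$, note that the triplet solution $f_t$ with $u=V$ vanishes at $z_3$ and $z_4$. It therefore solves the same equation $K_sf=0$ as $f_s$. The minimum principle gives $f_s>0$. Also $K_s|f_t|\le0$, with strict inequality somewhere because $f_t$ changes sign. Summation by parts gives $16(\xi_s-\xi_t)=\sum f_sK_s|f_t|<0$.

One atom at the left wall has the zero-energy solution $x+\delta\mp\delta\lambda_2^x$ for $\alpha=\uparrow,\downarrow$, where $\delta=\lambda_2/(1+\lambda_2)$. The right wall is its mirror image.

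For ordered positions, define the spacings $s_0=x_1$, $s_i=x_{i+1}-x_i$ and $s_N=L-x_N$. Each spacing now has a zero-energy solution $s_i+w_i(s_i)$, regarded as an operator on label states, with

$$
w_i(s_i)=-\Xi_i+O(\lambda_1^{s_i}).
$$

Here $\Xi_0=\Xi_N=-\delta$. Every other $\Xi_i$ acts on labels $i$ and $i+1$ with eigenvalues $\xi_s,\xi_t,\xi_\pm$. Expanding it in Pauli matrices gives Eq. (5).

We next prove Eq. (4). In this proof, $\lesssim$ and $O(\cdot)$ allow a factor $C$ times a fixed power of $N$, and $L$ exceeds a sufficiently large factor of that form. Let $Q$ count the pairs of atoms on the same or adjacent bonds. Then

$$
K\ge c\,(K_0+Q). \tag{13}
$$

Indeed, $K$ is a sum of nonnegative terms, one for each link between orbitals and one for each on-site interaction. Keep only those within two adjacent bonds. The link terms vanish only if every atom there occupies the uniform orbital, and two atoms in that orbital have positive interaction energy. This finite matrix is therefore strictly positive whenever the two bonds hold at least two atoms. Summing along the chain and using $K\ge K_0$ proves Eq. (13).

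We first show that there are at most $2^N$ low levels. Let $\Omega$ project onto configurations with $Q=0$ and with both end bonds empty. An atom on an end bond costs at least $g$ in $K_0$, so $1-\Omega\le CK$. In the coordinates $x_m-m+1$, the operator $K_\Omega=\Omega K\Omega$ describes free spinless fermions on $L-N$ sites, plus $g\sum(1-\tau_m)$. It does not act on the labels. Its level number $2^N+1$ is thus at least $E_F+4L^{-2}$.

Extend $K_\Omega^{-1}$ by zero and set $B=1-KK_\Omega^{-1}$. Then $\Omega B=0$, and

$$
K^{-1}-K_\Omega^{-1}=B^\dagger K^{-1}B\le CB^\dagger B .
$$

To bound $B\phi$, put $u=K_\Omega^{-1}\phi$, extended antisymmetrically in the shifted coordinates. The vector $(1-\Omega)Ku$ involves only values of $u$ next to a node, and each such value is a first difference of $u$. Along a coordinate line the first differences sum to zero, so each is at most $\sum|\Delta_mu|$ over that line. The Cauchy–Schwarz inequality and $\|\Delta_mu\|\le\|\phi\|$ give $\|B\|^2\lesssim L$.

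By the min-max principle, level $2^N+1$ of $K$ is at least $E_F+4L^{-2}-O(L^{-3})$. Since $\|H_\epsilon\|\lesssim L^{-3}$, the same level of $K'=K+H_\epsilon$ is at least $E_F+3L^{-2}$. Also $K'\ge K/2$, because $K\ge cL^{-2}$.

We now construct the low levels. Regard $D$ as a function of $N+1$ independent real spacings by replacing $L$ with $\sum_is_i$ inside the sines, and put $D_i=\partial D/\partial s_i$. Since $D$ vanishes when any spacing does, $D_i$ vanishes when $s_j=0$ for some $j\ne i$. With $\Delta=\sum_m\Delta_m$, differentiating $-\Delta D=E_FD$ gives

$$
-\Delta D_i=E_FD_i-\mathcal ED .
$$

The same $\mathcal E$ appears for every $i$, which is why the effective chain is uniform. Define a map from label states to atomic states by

$$
\Psi=D+\sum_{i=0}^ND_i\,w_i(s_i), \tag{14}
$$

extended antisymmetrically to other orderings. At $s_i=0$ only the $i$th term survives, so $\Psi$ obeys the exchange and wall conditions. It also preserves parity.

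The error in $\Psi$ is controlled by a function $\Theta(s)$. We define it as the maximum of $|\partial_j\partial_kD|+|\partial_jD|/L+|D|/L^2$ over all $j,k$ and over all real spacings within $\ell^1$ distance 6 of $s$. If $\mathbb 1_r$ indicates that some spacing equals $r$, then

$$
\|\Theta\|\lesssim L^{-2},\qquad\|\mathbb 1_r\Theta\|\lesssim L^{-5/2}. \tag{15}
$$

To verify this, let $d(x)$ be the determinant at fixed $L$ and put $k_F=\pi N/L$. Any derivative $\partial^\beta d$ is a sum of products of sines and cosines. On $\{0,\dots,L\}$, the Gram matrix of the $N$ normalized sines, or of the cosines, is at most $1+2N/L$. Hence $\|\partial^\beta d\|^2\le(1+2N/L)^Nk_F^{2|\beta|}$. Pinning one coordinate relative to another, or to a wall, replaces one Gram factor by $2N/L$, by Cauchy–Schwarz.

By the chain rule, $\Theta$ is bounded, in the sense of $\lesssim$, by the quantities $L^{|\beta|-2}|\partial^\beta d(x')|$ with $|\beta|\le2$ and $\max_m|x'_m-x_m|\le20$. Expanding these in Taylor series about $x$ costs a factor $e^{20Nk_F}\le C$ in norm. This proves Eq. (15), and also $\|\Psi-D\|\lesssim L^{-1}$.

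With $\Xi=\sum_i\Xi_i$, we claim that pointwise

$$
R\equiv K\Psi-\Psi(E_F+\mathcal E\,\Xi)=\mathcal E(D-\Psi)\,\Xi+O\Big(\Theta\sum_i\lambda_1^{s_i}\Big). \tag{16}
$$

Three cases cover all configurations.

(i) Two spacings are at most 1. Taylor expansion from their zeros shows that $D$ and all $D_i$ are $O(\Theta)$, both at $s$ and after one hop. Hence $K\Psi=O(\Theta)$.

(ii) One spacing $s_i$ is zero and the others are at least 2. At $s$ and after one hop, $\Psi$ equals the constant $D_i(s)$ times the zero-energy solution of spacing $i$, up to $O(\Theta)$. That solution is annihilated by $K$ at $s$, so again $K\Psi=O(\Theta)$. In both of these cases $E_F\Psi=O(\Theta)$ as well.

(iii) No spacing is zero. The product rule gives

$$
-\Delta(D_iw_i)=(E_FD_i-\mathcal ED)w_i-\sum_{s'}D_i(s')\,[w_i(s_i')-w_i(s_i)],
$$

where $s'$ runs over single hops. Replacing $D_i(s')$ by $D_i(s)$ costs $O(\Theta\lambda_1^{s_i})$. Let $v_i$ be the interaction across spacing $i$, which here acts only at $s_i=1$. By the zero-energy equation, the hopping term, the $g$ term and $v_iD_iw_i$ add up to $-v_is_iD_i$. What remains of the interaction is $v_i(D-s_iD_i)$ and the terms $v_iD_jw_j$ with $j\ne i$. These are $O(\Theta)$ at $s_i=1$. Finally, $-\mathcal ED\sum_iw_i$ equals $\mathcal ED\,\Xi$ within the stated error. This proves Eq. (16).

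A spacing of size $r$ can be closed in $r$ hops. Summing differences along these hops gives $\|\mathbb 1_rK^{-1/2}\|\lesssim1+r$ by Eq. (13), and $\|\mathbb 1_r\Psi\|\lesssim(1+r)L^{-3/2}$ by Eq. (15). We split the last term of Eq. (16) according to the smallest spacing $r$ and sum over $r$. For $R'=R+H_\epsilon\Psi$ this yields

$$
\|K'^{-1/2}R'\|\lesssim L^{-2},\qquad\Psi^\dagger R'=D^\dagger H_\epsilon D+O(L^{-4}).
$$

The operator $D^\dagger H_\epsilon D$ averages the noise over the position of each atom. It is a constant plus $\sum h_iZ_i$, with $|h_i|\le\max|\epsilon|$.

Write $\Psi=\Psi_\parallel+\Psi_\perp$, where $\Psi_\parallel$ lies in the lowest $2^N$ levels of $K'$. Projecting $K'\Psi-\Psi(E_F+\mathcal E\Xi)=R'$ onto the higher levels gives

$$
\|K'^{1/2}\Psi_\perp\|\le\|K'^{-1/2}R'\|+\frac{E_F+L^{-2}}{E_F+3L^{-2}}\,\|K'^{1/2}\Psi_\perp\| .
$$

Thus $\|K'^{1/2}\Psi_\perp\|\lesssim L^{-2}$, so $\|\Psi_\perp\|\lesssim L^{-1}$ and $\|\Psi_\perp^\dagger R'\|\lesssim L^{-4}$. It follows that $\Psi_\parallel^\dagger\Psi_\parallel=1+O(L^{-1})$ and

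$$
\Psi_\parallel^\dagger(K'-E_F)\Psi_\parallel=\mathcal E\,\Xi+D^\dagger H_\epsilon D+O(L^{-4}).
$$

The unitary $\Psi_\parallel(\Psi_\parallel^\dagger\Psi_\parallel)^{-1/2}$ has all the claimed properties, which completes the proof of Eq. (4).

It remains to prove Eq. (9). From here on, no powers of $N$ are hidden. We use two published results.

(a) A chain of uncoupled spins, each with a unique ground state and a common gap, keeps a unique ground state and at least half that gap under sufficiently weak finite-range perturbations, uniformly in its length [18].

(b) If a group of levels stays uniformly isolated along a path $H_0+tH_1$ of finite-range Hamiltonians, a unitary flow transports its eigenspace. The generator is a sum of quasi-local terms whose size is proportional to that of the terms of $H_1$ [19].

In a fixed parity sector, the operators $Y_iY_{i+1}$ and $\zeta_i=Z_1\cdots Z_i$ are Pauli operators of $N-1$ independent spins. We have $Z_i=\zeta_{i-1}\zeta_i$ and $X_iX_{i+1}=-Y_iY_{i+1}\zeta_{i-1}\zeta_{i+1}$, with $\zeta_0=1$ and $\zeta_N=\zeta$. By (a), each sector of $H_{\rm eff}$ has a gap of at least $J_y\mathcal E$. The two sectors differ in at most three small terms, so their ground states form an isolated doublet all along the straight path from the Ising chain.

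By (b), the flow along this path changes each $Y_i$ by $O(\epsilon_0)$. The staggered sum $M=\sum_i(-1)^iY_i$ satisfies $M^2=N^2$ on the Ising doublet. Hence $\|M\chi\|\ge[1-O(\epsilon_0)]N$ for both ground states of $H_{\rm eff}$.

We extend $M$ to all atomic configurations by omitting from the sum any atom that shares its bond. It anticommutes with $\zeta$. Let $\psi$ be a ground state of $K'$ with definite parity and energy $E_0$. By Eq. (4), each sector of $K'$ has a gap of at least $J_y\mathcal E/2$. For small $\epsilon_0$, the part of $\psi$ with $|M|\le N/2$ has norm at most $1/4$.

We also need to know that close encounters are rare. For a small fixed $\eta>0$, the operator $K-\eta Q$ still obeys Eq. (13). Its two-body solutions exist by continuity, since they solve a finite square linear system that is nonsingular at $\eta=0$. (A homogeneous solution at $\eta=0$ is bounded, so summation by parts makes it constant, and the repulsion makes it zero.) The proof of Eq. (4) therefore applies and gives $K-\eta Q\ge E_F-CN\mathcal E$. Since $E_0\le E_F+CN\mathcal E$ and $\|H_\epsilon\|\le CN\mathcal E$,

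$$
Q\le C\,(K'-E_0+N\mathcal E). \tag{17}
$$

We finish with an exponential-weight argument of Agmon type [20]. Let $\psi_m$ be the component of $\psi$ with $M=m$, and put $b_m=\langle\psi_m|Q+N\mathcal E|\psi_m\rangle$. A term of $K$ can change $M$ only if the two bonds it acts on hold at least two atoms, and then by at most 4. The noise changes $M$ by at most 2. For any real function $F$, the eigenvalue equation therefore gives

$$
\begin{aligned}
\langle F(M)\psi|K'-E_0|F(M)\psi\rangle&=-\tfrac12\sum_{m,m'}[F(m)-F(m')]^2\langle\psi_m|K'|\psi_{m'}\rangle\\
&\le C\sum_{|m-m'|\le4}[F(m)-F(m')]^2\,b_m .
\end{aligned} \tag{18}
$$

First take $F(m)=\exp[\theta\max(N/2-|m|,0)]$ with $0<\theta\le1$, and put $\phi=F(M)\psi$. Equations (17) and (18) give

$$
\langle\phi|K'-E_0|\phi\rangle\le C\theta^2\langle\phi|K'-E_0+N\mathcal E|\phi\rangle .
$$

For $\theta=c/\sqrt N$ with $c$ small, the left side is thus at most $J_y\mathcal E\|\phi\|^2/32$. The state $\phi$ has the same parity as $\psi$, so its component orthogonal to $\psi$ has norm at most $\|\phi\|/4$. Its part with $|M|\le N/2$ then has norm at most $\|\phi\|/2$. Elsewhere $\phi=\psi$, and hence $\|\phi\|\le2$. Applying Eq. (17) once more gives

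$$
\sum_{|m|\le4}b_m\le CN\mathcal E\,e^{-\theta(N-8)}.
$$

Now take $F(m)=\operatorname{sgn}m$ in Eq. (18), where only $|m|\le4$ contributes. The state $\operatorname{sgn}(M)\psi$ has the opposite parity to $\psi$, and its squared norm is at least $15/16$. Its energy exceeds $E_0$ by at most $CN\mathcal Ee^{-\theta(N-8)}$. The variational principle then gives Eq. (9).

We have shown that the dilute, repulsive model of [10] realizes an interacting Kitaev chain for every atom number. Its critical spin exchange follows from four scattering lengths, and the correlator, mutual information and local parity studied numerically in [11] become analytic signatures. The parity degeneracy holds in the full Hamiltonian on an open set of couplings and survives on-site noise up to a fixed fraction of the gap.

Several questions remain. Our proofs do not cover the point $U=U_\pm=0$, $N=L$ of [11], nor the thermodynamic limit at fixed density. We have not optimized $C$ or $q$, and we expect that $\sqrt N$ in Eq. (9) can be replaced by $N$. For experiment, the most useful next step is to determine how short the lattice can be before Eq. (4) fails, starting with four atoms at the sweet spot of Eq. (8).

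---

[1] F. Schäfer, T. Fukuhara, S. Sugawa, Y. Takasu, and Y. Takahashi, Nat. Rev. Phys. **2**, 411 (2020).

[2] S. Murmann *et al.*, Phys. Rev. Lett. **115**, 215301 (2015).

[3] A. Y. Kitaev, Phys.-Usp. **44**, 131 (2001).

[4] M. Cheng and H.-H. Tu, Phys. Rev. B **84**, 094503 (2011); L. Fidkowski, R. M. Lutchyn, C. Nayak, and M. P. A. Fisher, *ibid.* **84**, 195436 (2011); J. D. Sau, B. I. Halperin, K. Flensberg, and S. Das Sarma, *ibid.* **84**, 144509 (2011).

[5] C. V. Kraus, M. Dalmonte, M. A. Baranov, A. M. Läuchli, and P. Zoller, Phys. Rev. Lett. **111**, 173004 (2013).

[6] A. Defossez, L. Vanderstraeten, L. Peralta Gavensky, and N. Goldman, Phys. Rev. Research **7**, 023183 (2025); F. Debortoli, N. Cuzzuol, L. Barbiero, and F. Grusdt, arXiv:2607.06751.

[7] F. Iemini, L. Mazza, D. Rossini, R. Fazio, and S. Diehl, Phys. Rev. Lett. **115**, 156402 (2015); N. Lang and H. P. Büchler, Phys. Rev. B **92**, 041118(R) (2015); Z. Wang, Y. Xu, H. Pu, and K. R. A. Hazzard, arXiv:1703.01249.

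[8] G. Ortiz, J. Dukelsky, E. Cobanera, C. Esebbag, and C. Beenakker, Phys. Rev. Lett. **113**, 267002 (2014).

[9] M. F. Lapa and M. Levin, arXiv:1912.12307; arXiv:2308.12995.

[10] F. Iemini, L. Mazza, L. Fallani, P. Zoller, R. Fazio, and M. Dalmonte, Phys. Rev. Lett. **118**, 200404 (2017).

[11] J. E. Bland, C. H. Greene, and B. Wehefritz-Kaufmann, arXiv:2006.08062.

[12] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990); F. Deuretzbacher *et al.*, Phys. Rev. A **90**, 013611 (2014); A. G. Volosniev *et al.*, Nat. Commun. **5**, 5300 (2014); L. Yang, X.-W. Guan, and X. Cui, Phys. Rev. A **93**, 051605(R) (2016).

[13] H. V. Kruis, I. P. McCulloch, Z. Nussinov, and J. Zaanen, Phys. Rev. B **70**, 075109 (2004); A. Keselman and E. Berg, *ibid.* **91**, 235309 (2015); S. Fazzini, L. Barbiero, and A. Montorsi, Phys. Rev. Lett. **122**, 106402 (2019); R. Thorngren, A. Vishwanath, and R. Verresen, Phys. Rev. B **104**, 075132 (2021).

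[14] J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2509.00536.

[15] R. J. Baxter, Ann. Phys. (N.Y.) **70**, 323 (1972); J. D. Johnson, S. Krinsky, and B. M. McCoy, Phys. Rev. A **8**, 2526 (1973).

[16] P. Fendley, J. Phys. A **49**, 30LT01 (2016).

[17] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[18] J. Fröhlich and A. Pizzo, Commun. Math. Phys. **375**, 2039 (2020).

[19] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012).

[20] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982). For related tail bounds in gapped spin systems, see T. Kuwahara, I. Arad, L. Amico, and V. Vedral, Quantum Sci. Technol. **2**, 015005 (2017).
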